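\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Remark}[Definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\ond}{\overline{\nabla}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\title[Sharp stability of the critical steady state]{Sharp stability and instability of the critical constant steady state of a Keller--Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

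\begin{document}

\begin{abstract}
We determine, in every dimension $N\ge1$, the Lebesgue spaces in which the critical constant steady state of a parabolic--elliptic Keller--Segel system on $\R^N$ is stable. Stability in $L^p\cap L^q$, $1\le p\le q\le\infty$, holds if and only if $p\le N/2\le q$. If $N/2<p<\infty$, arbitrarily small smooth perturbations generate solutions that are unbounded in $L^p$. If $q<N/2$, arbitrarily small perturbations lead to finite-time blow-up. The stability part needs smallness only in $\BMO^{-2}$, and we identify the large-time profile of integrable perturbations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the parabolic--elliptic Keller--Segel system
\begin{equation}\label{KS}\tag{KS}
\left\{
\begin{alignedat}{2}
\partial_tu-\Delta u+\nabla\cdot(u\nabla\psi)&=0&&\quad\text{in }\R^N\times(0,T),\\
-\Delta\psi+\psi&=u&&\quad\text{in }\R^N\times(0,T),\\
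u(\cdot,0)&=u_0&&\quad\text{in }\R^N,
\end{alignedat}\right.
\end{equation}
with $N\ge1$, near its constant solutions $(u,\psi)=(A,A)$. Cygan, Karch, Krawczyk and Wakui \cite{CKKW} proved that these solutions are stable for $A<1$ and unstable for $A>1$, in suitable Lebesgue spaces. Two recent papers treat the critical value $A=1$.
\begin{enumerate}
\item Miyake, Wakui and Yamada \cite[Theorem~1.2]{MWY} proved that $(1,1)$ is asymptotically stable for \eqref{KS} if $N\ge3$ and the perturbation is small in $L^{N/2}$.
\item Ahn, Kim and Kim \cite{AKK} studied the fully parabolic system for $N\ge2$. They obtained stability at $A=1$ for sufficiently regular, integrable perturbations under a smallness condition on Fourier transforms in $L^1\cap L^\infty$.
\end{enumerate}
Both results place $A=1$ on the stable side. We show that the answer depends on the dimension and on the norm, and we settle all cases in the Lebesgue scale.

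\subsection{Main results}

Let $K$ be the kernel of $(1-\Delta)^{-1}$. In terms of $v=u-1$ and $\varphi=\psi-1$, problem \eqref{KS} reads
\begin{equation}\label{P}\tag{P}
\partial_tv-\Delta v+\Delta\varphi+\nabla\cdot(v\nabla\varphi)=0,\qquad \varphi=K*v,\qquad v(0)=v_0.
\end{equation}
A \emph{solution} on $(0,T)$ is a distributional solution that is bounded on $\R^N\times[t_0,t_1]$ whenever $0<t_0<t_1<T$, and that tends to $v_0$ in distributions as $t\searrow0$. We call $v_0$ \emph{admissible} if it is a Schwartz function with $1+v_0>0$. An admissible datum has a unique maximal solution on $[0,\Tm)$ that is bounded near $t=0$; see Proposition~\ref{prop:local}.

\begin{Definition}\label{def:stable}
Let $1\le p\le q\le\infty$. The state $(1,1)$ is \emph{stable in $L^p\cap L^q$} if for each $\eta>0$ there is $\varepsilon>0$ such that every admissible $v_0$ with $\|v_0\|_p+\|v_0\|_q\le\varepsilon$ satisfies $\Tm=\infty$ and $\sup_{t>0}(\|v(t)\|_p+\|v(t)\|_q)\le\eta$.
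\end{Definition}

\begin{Theorem}\label{thm:main}
Let $N\ge1$ and $1\le p\le q\le\infty$. The state $(1,1)$ is stable in $L^p\cap L^q$ if and only if
\[
p\le\frac N2\le q.
\]
More precisely, the following hold.
\begin{enumerate}
\item If $p\le N/2\le q$, every sufficiently small $v_0\in L^p\cap L^q$ gives a global solution with
\[
\|v(t)\|_p+\|v(t)\|_q\le C(\|v_0\|_p+\|v_0\|_q).
\]
Moreover, $\|v(t)\|_r\to0$ as $t\to\infty$ for all $r\in[p,\infty]$ with $r>1$.
\item If $p>N/2$, then for each $k\ge0$ there are nonnegative $v_0\in C_c^\infty$, arbitrarily small in $W^{k,p}\cap W^{k,\infty}$, such that
\[
\limsup_{t\nearrow\Tm}\|v(t)\|_\infty\ge\delta_*,\qquad\text{and}\qquad\sup_{t<\Tm}\|v(t)\|_p=\infty\quad\text{if }p<\infty.
\]
Here $\delta_*>0$ depends only on $N$.
\item If $q<N/2$, there are nonnegative $v_0\in C_c^\infty$, arbitrarily small in $L^1\cap L^q$, such that $\Tm\le1$.
\end{enumerate}
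\end{Theorem}

Thus $L^{N/2}$ is the only Lebesgue space in which $(1,1)$ is stable. In the plane it is stable in $L^1$, and on the line it is stable in no Lebesgue space.

Assertions (1) and (2) follow from two more general theorems. We write $v_0\in\BMO^{-2}$ if $v_0=\Delta f$ with $f\in\BMO(\R^N)$, and set $\|v_0\|_{\BMO^{-2}}=\|f\|_{\BMO}$. The diffusion length of the linearized equation is
\[
\ell(t)\coloneqq\min\{t^{1/2},t^{1/4}\}.
\]

\begin{Theorem}\label{thm:stab}
Let $N\ge1$. There are $\varepsilon_*>0$ and $C>0$, depending only on $N$, such that if $\|v_0\|_{\BMO^{-2}}\le\varepsilon_*$, then \eqref{P} has a global solution, smooth for $t>0$, with
\begin{equation}\label{eq:decay}
\ell(t)^2\|v(t)\|_\infty+\ell(t)^3\|\nabla v(t)\|_\infty\le C\|v_0\|_{\BMO^{-2}}.
\end{equation}
If in addition $v_0\in L^p$ for some $p\in[1,\infty]$, with no restriction on its size, then
\begin{equation}\label{eq:decayp}
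\|v(t)\|_r+\ell(t)\|\nabla v(t)\|_r\le C\ell(t)^{-N(\frac1p-\frac1r)}\|v_0\|_p\qquad(p\le r\le\infty,\ t>0).
\end{equation}
In this case $v\in C([0,\infty);L^p)$ if $p<\infty$, and $\|v(t)\|_p\to0$ as $t\to\infty$ if $1<p<\infty$.
\end{Theorem}

\begin{Remark}
By Lemma~\ref{lem:embed} below, for $N\ge2$ we have
\begin{equation}\label{eq:embed}
\|v_0\|_{\BMO^{-2}}\le C\sup_{x,\,R>0}R^{2-N}\int_{B_R(x)}|v_0|\le C\|v_0\|_{N/2}.
\end{equation}
For $N\ge3$ and $p=N/2$, \eqref{eq:decayp} is therefore the estimate of \cite{MWY} under a weaker smallness assumption. Theorem~\ref{thm:stab} also admits small multiples of $|x|^{-2}$ when $N\ge3$. When $N=1$, it admits data with $\int v_0=0$ and $\int|x||v_0|$ small.
\end{Remark}

Instability is detected by the free energy
\[
E[v]\coloneqq\int_{\R^N}\big((1+v)\log(1+v)-v\big)\dd x-\frac12\int_{\R^N}v\,(K*v)\dd x.
\]

\begin{Theorem}\label{thm:inst}
Let $N\ge1$. There is $\delta_*=\delta_*(N)>0$ such that, for every admissible $v_0$ with $E[v_0]<0$,
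\[
\limsup_{t\nearrow\Tm}\|v(t)\|_\infty\ge\delta_*,\qquad
\sup_{t<\Tm}\|v(t)\|_p=\infty\quad\text{for all }p\in[1,\infty)\text{ with }p>\frac N2.
\]
\end{Theorem}

We do not prove that these solutions blow up in finite time, or that their $L^\infty$ norm is unbounded.

At low frequencies, \eqref{P} is approximated by the Sivashinsky equation \cite{Siv}
\begin{equation}\label{eq:siv}
\partial_tV+\Delta^2V+\tfrac12\Delta(V^2)=0.
\end{equation}
Our last result shows that the large-time rates in \eqref{eq:decayp} are optimal for integrable data, and that $N=2$ is a borderline case. Let $H$ be the fundamental solution of $\partial_t+\Delta^2$.

\begin{Theorem}\label{thm:profile}
Let $N\ge2$, let $v_0\in L^1$ with $\|v_0\|_{\BMO^{-2}}\le\varepsilon_*$, and set $M=\int v_0$. Then $\|v(t)-V(t)\|_1\to0$ as $t\to\infty$. Here $V=MH$ if $N\ge3$, while for $N=2$, $V$ is the small self-similar solution of \eqref{eq:siv} whose initial value is $M$ times the Dirac mass. If $M\ne0$, then
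\[
\liminf_{t\to\infty}t^{\frac N4(1-\frac1r)}\|v(t)\|_r>0\qquad(1\le r\le\infty).
\]
\end{Theorem}

We now describe the proofs. The linear symbol $h(\xi)=|\xi|^4/(1+|\xi|^2)$ has different orders at low and high frequencies, as stressed in \cite{MWY}. However, the nonlinearity is the double divergence of a quadratic form in $(\varphi,\nabla\varphi)$. In the equation for this pair it is multiplied by a symbol of size $\sqrt h$ at \emph{all} frequencies. This allows us to adapt the method of Koch and Tataru \cite{KT}, with the energy argument used in \cite{KL}. For the Keller--Segel system near $u=0$, the double divergence structure and the space $\BMO^{-2}$ appear in \cite{I,IN}.

Theorem~\ref{thm:inst} is modeled on Levine's concavity method \cite{L}; see \cite{BB,NC} for blow-up in \eqref{eq:siv}. That method does not apply directly, because the mobility $u$ is not constant and the energy is not homogeneous. We show that it survives as long as $v$ is bounded and is small outside a set of bounded measure. Theorem~\ref{thm:main}-(3) combines the second moment with the energy, as in \cite{CPZ,CCE}, and needs an additional estimate for the negative part of $v$.

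\subsection{Organization}
Section~\ref{sec:lin} contains pointwise kernel bounds. In Section~\ref{sec:stab} we prove Theorems~\ref{thm:stab} and \ref{thm:profile}. In Section~\ref{sec:inst} we prove Theorem~\ref{thm:inst} and complete the proof of Theorem~\ref{thm:main}. Appendix~\ref{sec:local} records the local theory.

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $g_B$ for the mean of $g$ over a ball $B$, and $\ond\varphi=(\varphi,\nabla\varphi)$. The norm of $\dot H^{-1}$ is $\|\nabla\Delta^{-1}\cdot\|_2$. We use that $K\ge0$, $\|K\|_1=1$ and $|\nabla K(x)|\le C|x|^{1-N}e^{-|x|/2}$, and that $K$ decays exponentially. In particular, $\|\ond K*g\|_p\le C\|g\|_p$ for $1\le p\le\infty$. The letters $C$ and $c$ denote positive constants.

\section{Linearized equation}\label{sec:lin}

Let $F(t)=\mathcal F^{-1}[e^{-th}]$ be the fundamental solution of $\partial_t-\Delta+\Delta K*{}$. Define the matrix $\Gamma$ and the weight $W_R$ by
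\[
\Gamma_{ij}(t)=\partial_i\partial_jK*F(t),\qquad W_R(x)=\frac{R}{(|x|+R)^{N+1}}.
\]

\begin{Proposition}\label{prop:kernel}
For each integer $k\ge0$ there is $C=C(N,k)$ such that
\begin{align}
|\nabla^kF(x,t)|&\le C\ell(t)^{-k}W_{\ell(t)}(x),\label{eq:K1}\\
|\nabla^k\ond\Gamma(x,t)|&\le Ct^{-1/2}\ell(t)^{-k}W_{\ell(t)}(x),\label{eq:K2}\\
|\ond\Gamma(x,s)|&\le Ct^{-1/2}W_{\ell(t)}(x)\qquad\text{if }0<s\le t,\ |x|\ge\ell(t).\label{eq:K3}
\end{align}
Consequently, for $1\le p\le r\le\infty$,
\begin{equation}\label{eq:LpLr}
\|\nabla^kF(t)*g\|_r\le C\ell(t)^{-k-N(\frac1p-\frac1r)}\|g\|_p.
\end{equation}
\end{Proposition}

Estimate \eqref{eq:LpLr} is also proved in \cite[Proposition~2.1]{MWY}. We need the pointwise bounds.

\subsection{Proof of Proposition~\ref{prop:kernel}}
Set $\omega(R)=\min\{R^{-1},R^{-2}\}$. Then $\omega(\ell(t))=t^{-1/2}$, the ratio $\omega(R)/\omega(R')$ lies between $R'/R$ and $(R'/R)^2$, and $\sqrt{h(\xi)}$ is comparable to $\omega(1/|\xi|)$.

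\begin{Lemma}\label{lem:symbol}
Let $j\ge0$ and $k$ be integers with $N+k+j>0$. Suppose that $|\partial^\alpha a(\xi)|\le C_\alpha|\xi|^{k-|\alpha|}h(\xi)^{j/2}$ for all $\alpha$ and all $\xi\ne0$. Then, with $\rho=|x|+\ell(t)$,
\[
|\mathcal F^{-1}[ae^{-th}](x)|\le C\rho^{-N-k}\omega(\rho)^j.
\]
\end{Lemma}

\begin{proof}
The Leibniz rule gives $|\partial^\alpha h|\le C|\xi|^{-|\alpha|}h$, and hence $|\partial^\alpha e^{-th}|\le C|\xi|^{-|\alpha|}e^{-th/2}$. Decompose $a$ smoothly into pieces supported where $|\xi|\sim\lambda\in2^{\mathbb Z}$. By integration by parts, for any $n$ the kernel of one piece is at most
\[
C\lambda^{N+k}\omega(1/\lambda)^je^{-ct\omega(1/\lambda)^2}(1+\lambda|x|)^{-n}.
\]
If $\lambda\ell(t)\ge1$, then $t\omega(1/\lambda)^2\ge(\lambda\ell(t))^2$. Hence, for all $\lambda$, the piece is at most
\[
C\rho^{-N-k}\omega(\rho)^j\,(\lambda\rho)^{N+k+j}(1+\lambda\rho)^{j-n}.
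\]
For large $n$ these bounds sum to the claimed estimate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Write $\ell=\ell(t)$. The symbol of $\ond\Gamma_{ij}$ is $-\xi_i\xi_j(1,\mathrm i\xi)(1+|\xi|^2)^{-1}e^{-th}$, and
\begin{equation}\label{eq:sqrth}
\frac{|\xi|^2\,|(1,\mathrm i\xi)|}{1+|\xi|^2}=\sqrt{h(\xi)}.
\end{equation}
Lemma~\ref{lem:symbol} with $j=1$ gives $|\nabla^k\ond\Gamma|\le C\rho^{-N-k}\omega(\rho)$. Since $\omega(\rho)\le t^{-1/2}\ell/\rho$, this proves \eqref{eq:K2}. It also proves \eqref{eq:K3}, because there $|x|+\ell(s)\ge(|x|+\ell(t))/2$.

The lemma with $j=0$ gives $|\nabla^kF|\le C\rho^{-N-k}$. This is \eqref{eq:K1} if $k\ge1$ or $|x|\le\ell$. In the remaining case we apply the lemma to $a=\partial_ih$, with $(k,j)=(-1,2)$, and obtain
\[
|x||F|\le Ct\rho^{1-N}\omega(\rho)^2\le C\ell^2\rho^{-N-1}.
\]
Thus \eqref{eq:K1} holds, and \eqref{eq:LpLr} follows from Young's inequality.
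\end{proof}

\subsection{Data in $\BMO^{-2}$}
For functions on $\R^N\times(0,\infty)$, put
\begin{gather*}
[g]=\sup_{x,\,t>0}\ell(t)^{-N}\int_0^t\int_{B_{\ell(t)}(x)}|g(y,s)|\dd y\dd s,\\
\|\varphi\|_X=\sum_{k=0}^2\sup_{t>0}t^{1/2}\ell(t)^k\|\nabla^k\ond\varphi(t)\|_\infty+\big[|\ond\varphi|^2\big]^{1/2}.
\end{gather*}
Let $X$ be the corresponding Banach space. Covering $\R^N$ by balls of radius $\ell(t)$ gives
\begin{equation}\label{eq:cover}
\int_0^t\int_{\R^N}W_{\ell(t)}(x-y)|g(y,s)|\dd y\dd s\le C[g].
\end{equation}

\begin{Lemma}\label{lem:lin}
We have $\|\tr\Gamma*f\|_X\le C\|f\|_{\BMO}$.
\end{Lemma}

\begin{proof}
Let $B$ be a ball of radius $\ell(t)$. We recall from \cite[Chapter~IV]{St} that, for $x\in B$,
\[
\int_{\R^N}W_{\ell(t)}(x-y)|f(y)-f_{2B}|\dd y+\Big(\frac1{|B|}\int_{2B}|f-f_{2B}|^2\Big)^{1/2}\le C\|f\|_{\BMO}.
\]
Since $\Gamma$ and its derivatives have integral zero, \eqref{eq:K2} gives the required $L^\infty$ bounds.

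Now write $f-f_{2B}=f_1+f_2$, where $f_1$ is the restriction to $2B$. By \eqref{eq:sqrth}, Plancherel's theorem and $\int_0^\infty he^{-2sh}\dd s=1/2$,
\[
\int_0^\infty\|\ond\tr\Gamma(s)*f_1\|_2^2\dd s=\tfrac12\|f_1\|_2^2\le C|B|\|f\|_{\BMO}^2.
\]
By \eqref{eq:K3}, $|\ond\tr\Gamma(s)*f_2|\le Ct^{-1/2}\|f\|_{\BMO}$ on $B\times(0,t)$. These two estimates control the last term of the norm.
\end{proof}

The next lemma is classical; compare \cite{A}.

\begin{Lemma}\label{lem:embed}
If $N\ge2$, then \eqref{eq:embed} holds. If $N=1$, $v_0\in L^1$ and $\int v_0=0$, then $\|v_0\|_{\BMO^{-2}}\le C\int|x||v_0|$.
\end{Lemma}

\begin{proof}
Let $N\ge2$, let $A$ be the supremum in \eqref{eq:embed}, and put $Y=|\mathbb S^{N-1}|^{-1}(x/|x|^N)*v_0$. For a ball $B$ of radius $R$, splitting $v_0$ over $2B$ and the dyadic annuli around it gives
\[
\int_B|Y|\le CR\int_{2B}|v_0|+CR^N\sum_{j\ge1}A(2^jR)^{-1}\le CAR^{N-1}.
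\]
The field $Y$ is curl-free and has divergence $v_0$. Thus $Y=\nabla f$ with $\Delta f=v_0$, and Poincar\'e's inequality yields $\|f\|_{\BMO}\le CA$. The second inequality in \eqref{eq:embed} is H\"older's inequality.

For $N=1$, take $f'(x)=\int_{-\infty}^xv_0=-\int_x^\infty v_0$. Then $\|f'\|_1\le\int|x||v_0|$, which bounds the oscillation of $f$.
\end{proof}

\section{Global existence of solutions to problem \eqref{P}}\label{sec:stab}

Define the symmetric bilinear form
\[
Q(\varphi,\chi)=\tfrac12(\varphi\chi+\nabla\varphi\cdot\nabla\chi)I-\tfrac12(\nabla\varphi\otimes\nabla\chi+\nabla\chi\otimes\nabla\varphi).
\]
If $v=\varphi-\Delta\varphi$, direct differentiation gives
\begin{equation}\label{eq:stress}
v\nabla\varphi=\nabla\cdot Q(\varphi,\varphi).
\end{equation}
For $v_0=\Delta f$ we therefore solve
\begin{equation}\label{eq:fix}
\varphi=\tr\Gamma*f-\Theta[Q(\varphi,\varphi)],\qquad
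\Theta[g](t)\coloneqq\sum_{i,j}\int_0^t\Gamma_{ij}(t-s)*g_{ij}(s)\dd s.
\end{equation}
Applying $1-\Delta$ turns \eqref{eq:fix} into the Duhamel formula for \eqref{P}:
\begin{equation}\label{eq:IE}
v(t)=F(t)*v_0-\int_0^tF(t-s)*\cN(v(s))\dd s,\qquad\cN(v)\coloneqq\nabla\cdot(v\nabla K*v).
\end{equation}

\subsection{Bilinear estimates}

\begin{Proposition}\label{prop:bil}
We have $\|\Theta[Q(\varphi,\chi)]\|_X\le C\|\varphi\|_X\|\chi\|_X$.
\end{Proposition}

\begin{proof}
Let $g=Q(\varphi,\chi)$. By the Leibniz and Cauchy--Schwarz inequalities,
\[
\Lambda\coloneqq[g]+\sum_{k=0}^2\sup_{t>0}t\,\ell(t)^k\|\nabla^kg(t)\|_\infty\le C\|\varphi\|_X\|\chi\|_X.
\]

\noindent\underline{\bf Step 1.} We split the integral defining $\Theta[g](t)$ at $t/2$. On $(0,t/2)$ we put all derivatives on $\Gamma$ and use \eqref{eq:K2} and \eqref{eq:cover}. On $(t/2,t)$ we put $\nabla^k$ on $g$. For $k\le2$ this gives
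\begin{align*}
\|\nabla^k\ond\Theta[g](t)\|_\infty&\le Ct^{-1/2}\ell(t)^{-k}[g]+C\Lambda\int_{t/2}^t(t-s)^{-1/2}s^{-1}\ell(s)^{-k}\dd s\\
&\le C\Lambda t^{-1/2}\ell(t)^{-k}.
\end{align*}

\noindent\underline{\bf Step 2.} Fix $t>0$ and a ball $B$ of radius $\ell(t)$. Write $g=g_1+g_2$, where $g_1$ is the restriction to $2B$ in the space variable. By \eqref{eq:K3} and \eqref{eq:cover}, $|\ond\Theta[g_2]|\le Ct^{-1/2}[g]$ on $B\times(0,t)$.

Next, put $z(\tau)=\int_0^\tau F(\tau-s)*g_1(s)\dd s$. The splitting of Step 1, now with \eqref{eq:K1}, gives $\|z(\tau)\|_\infty\le C\Lambda$. Moreover, $\partial_\tau\hat z+h\hat z=\hat g_1$ and $z(0)=0$. Hence \eqref{eq:sqrth} and the $L^2$ energy identity yield
\[
\int_0^t\|\ond\Theta[g_1]\|_2^2\dd\tau\le C\int_0^t\|\sqrt h\,\hat z\|_2^2\dd\tau\le C\int_0^t\int_{\R^N}|g_1||z|\le C|B|\Lambda^2.
\]
To justify the energy identity, first replace $g_1$ by $g_1\mathbf 1_{\{s>\sigma\}}$. This function belongs to $L^2(\R^N\times(0,t))$ and obeys the same bounds. Then let $\sigma\searrow0$ and use Fatou's lemma.

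We conclude that $[|\ond\Theta[g]|^2]\le C\Lambda^2$, which completes the proof.
\end{proof}

\begin{Lemma}\label{lem:N}
Let $\varphi=K*v$, $1\le p\le r\le\infty$, $k\in\{0,1\}$ and $\tau>0$. Then, with $C=C(N)$,
\begin{align}
\|\nabla^kF(\tau)*\cN(v)\|_r&\le C\tau^{-1/2}\ell(\tau)^{-k-N(\frac1p-\frac1r)}\|\ond\varphi\|_\infty\|v\|_p,\label{eq:N1}\\
\|\nabla F(\tau)*\cN(v)\|_r&\le C\tau^{-1/2}\big(\|\ond\varphi\|_\infty\|\nabla v\|_r+\|\nabla\ond\varphi\|_\infty\|v\|_r\big).\label{eq:N2}
\end{align}
\end{Lemma}

\begin{proof}
If $\tau\le1$, we move one divergence onto $F$, which costs $\ell(\tau)^{-1}=\tau^{-1/2}$ in \eqref{eq:LpLr}. If $\tau\ge1$, we use \eqref{eq:stress} and move two divergences onto $F$, which costs $\ell(\tau)^{-2}=\tau^{-1/2}$. Since
\[
\|v\nabla\varphi\|_p+\|Q(\varphi,\varphi)\|_p\le C\|\ond\varphi\|_\infty\|v\|_p,
\]
we obtain \eqref{eq:N1}. For \eqref{eq:N2} we let the extra derivative fall on $v\nabla\varphi$ or on $Q(\varphi,\varphi)$.
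\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}

\begin{proof}
\underline{\bf Step 1.} Start the Picard iteration for \eqref{eq:fix} at $\varphi^{(0)}=0$. By Lemma~\ref{lem:lin} and Proposition~\ref{prop:bil}, if $\varepsilon_*$ is small, the iterates satisfy $\|\varphi^{(n)}\|_X\le C\|f\|_{\BMO}$. They converge in $X$ to the unique small solution $\varphi$ of \eqref{eq:fix}.

Put $v=\varphi-\Delta\varphi$. Since $\varphi(t)$ is bounded, $\varphi=K*v$. The inequality $t^{-1/2}(1+\ell(t)^{-1})\le2\ell(t)^{-2}$ gives \eqref{eq:decay}. By \eqref{eq:IE}, $v$ solves the equation in distributions. It is smooth for $t>0$ by Proposition~\ref{prop:local}.

For $\zeta\in C_c^\infty$ we have
\[
\int v(t)\zeta=\int f\,(F(t)*\Delta\zeta)-\int_0^t\int Q(\varphi,\varphi)(s):(F(t-s)*\nabla^2\zeta)\dd x\dd s.
\]
For $t\le1$ the convolutions on the right are bounded by $CW_1$. By \eqref{eq:cover} and dominated convergence, the right-hand side tends to $\int f\Delta\zeta$ as $t\searrow0$. Thus $v(t)\to v_0$ in distributions.

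\smallskip\noindent\underline{\bf Step 2.} Let $v_0\in L^p$, and define
\[
\|w\|_*=\sup_{t>0}\ \sup_{p\le r\le\infty}\ell(t)^{N(\frac1p-\frac1r)}\big(\|w(t)\|_r+\ell(t)\|\nabla w(t)\|_r\big).
\]
The functions $v^{(n)}=(1-\Delta)\varphi^{(n)}$ are the Picard iterates of \eqref{eq:IE}. For $s<t/2$ we use \eqref{eq:N1}. For $s>t/2$ we use \eqref{eq:N2}, and \eqref{eq:N1} with $k=0$ and $p=r$. Since $\int_0^t(t-s)^{-1/2}s^{-1/2}\dd s=\pi$, we get
\[
\|v^{(n+1)}\|_*\le C\|v_0\|_p+C\varepsilon_*\|v^{(n)}\|_*,
\]
where $C$ does not depend on $p$. For small $\varepsilon_*$ it follows that $\|v^{(n)}\|_*\le C\|v_0\|_p$. Fatou's lemma now proves \eqref{eq:decayp}.

\smallskip\noindent\underline{\bf Step 3.} Let $p<\infty$. Continuity in $L^p$ for $t>0$ follows from \eqref{eq:IE}, \eqref{eq:decayp} and \eqref{eq:N1}. To treat $t=0$, put $\gamma_t(x,\sigma)=(t\sigma)^{1/2}|\nabla\varphi(x,t\sigma)|$ and write $v=(v-v_0)+v_0$ in the product $v\nabla\varphi$. For $t\le1$ this gives
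\[
\|v(t)-F(t)*v_0\|_p\le C\varepsilon_*\sup_{s\le t}\|v(s)-v_0\|_p+C\int_0^1\frac{\|v_0\gamma_t(\cdot,\sigma)\|_p}{\sqrt{\sigma(1-\sigma)}}\dd\sigma.
\]
The functions $\gamma_t$ are uniformly bounded. They tend to zero locally in measure as $t\searrow0$, because for every ball $B$
\[
\int_0^1\int_B\gamma_t^2\dd x\,\frac{\mathrm d\sigma}{\sigma}=\int_0^t\int_B|\nabla\varphi|^2\dd x\dd s\to0.
\]
Hence the integral involving $v_0\gamma_t$ tends to zero. Also $F(t)*v_0\to v_0$ in $L^p$, by \eqref{eq:K1} and $\int F=1$. The finite number $a=\limsup_{t\searrow0}\|v(t)-v_0\|_p$ thus satisfies $a\le C\varepsilon_*a$, and so $a=0$.

Finally, let $1<p<\infty$. Then $\|F(t)*v_0\|_p\to0$ as $t\to\infty$, by \eqref{eq:LpLr} and density. Moreover, \eqref{eq:N1} gives
\[
\|v(t)\|_p\le\|F(t)*v_0\|_p+C\varepsilon_*\int_0^1\frac{\|v(t\sigma)\|_p}{\sqrt{\sigma(1-\sigma)}}\dd\sigma.
\]
Taking the upper limit, we find that $\|v(t)\|_p\to0$.
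\end{proof}

\subsection{Proof of Theorem~\ref{thm:profile}}

\begin{proof}
For $t\ge1$, the Fourier transform of $t^{N/4}F(t^{1/4}\cdot,t)$ is bounded by $e^{-h}$, and it tends to $e^{-|\xi|^4}$ as $t\to\infty$. The rescaled kernels and their derivatives therefore converge pointwise. By \eqref{eq:K1} and dominated convergence,
\begin{equation}\label{eq:FH}
t^{k/4}\|\nabla^k(F-H)(t)\|_1\to0\qquad(t\to\infty).
\end{equation}
In particular, $\|F(t)*v_0-MH(t)\|_1\to0$.

If $N\ge3$, then $\|\ond\varphi(s)\|_\infty\le C\min\{s^{-1/2},s^{-3/4}\}$ by \eqref{eq:decayp} and $\varphi\in X$. By \eqref{eq:N1}, the integral in \eqref{eq:IE} tends to zero in $L^1$, as required.

Let $N=2$. Testing $v_0=\Delta f$ against $\zeta(x/R)$, where $\zeta\in C_c^\infty$ and $\zeta(0)=1$, and letting $R\to\infty$, we get $|M|\le C\varepsilon_*$. Consider
\begin{equation}\label{eq:V}
V(t)=MH(t)-\frac12\int_0^t\Delta H(t-s)*V(s)^2\dd s.
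\end{equation}
We have $\|\Delta H(t)\|_1=Ct^{-1/2}$ and $\|\Delta H(t)\|_\infty=Ct^{-1}$. Splitting at $t/2$ shows that, for small $\varepsilon_*$, the right-hand side is a contraction on a ball of radius $C\varepsilon_*$ for the norm $\sup_t(\|V(t)\|_1+t^{1/2}\|V(t)\|_\infty)$. By uniqueness, its fixed point is invariant under $V\mapsto\lambda^2V(\lambda x,\lambda^4t)$.

We now subtract \eqref{eq:V} from \eqref{eq:IE}. The intervals $(0,1)$ and $(t-1,t)$ contribute $O(t^{-1/2})$ in $L^1$. For $1<s<t-1$ we use \eqref{eq:stress}. Since $\varphi-v=\Delta K*v$,
\[
\|Q(\varphi,\varphi)-\tfrac12v^2I\|_1\le C\|v\|_\infty\|\nabla v\|_1\le Cs^{-3/4}.
\]
Replacing $Q$ by $\frac12v^2I$ thus costs $O(t^{-1/4})$. Replacing $\Delta F$ by $\Delta H$ then costs $o(1)$, by \eqref{eq:FH} and dominated convergence. Hence the bounded function $d(t)=\|v(t)-V(t)\|_1$ satisfies
\[
d(t)\le o(1)+C\varepsilon_*\int_0^1\frac{d(t\sigma)}{\sqrt{\sigma(1-\sigma)}}\dd\sigma,
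\]
and so $d(t)\to0$.

In both cases $V(x,t)=t^{-N/4}V(t^{-1/4}x,1)$ and $\int V=M$. If $M\neq0$, then for a large fixed $R$ and all large $t$, the integral of $|v(t)|$ over $\{|x|\le Rt^{1/4}\}$ is at least $|M|/2$. H\"older's inequality gives the lower bound.
\end{proof}

\section{Instability}\label{sec:inst}

In this section $v_0$ is admissible. Put
\[
u=1+v,\qquad\mu=\log u-\varphi,\qquad S=(\Delta\varphi)I+Q(\varphi,\varphi),\qquad D=\int u|\nabla\mu|^2.
\]
By \eqref{P}, \eqref{eq:stress} and Proposition~\ref{prop:local},
\begin{equation}\label{eq:flow}
\partial_tv=\nabla\cdot(u\nabla\mu),\qquad u\nabla\mu=-\nabla\cdot S,\qquad\frac{\mathrm d}{\mathrm dt}E[v]=-D.
\end{equation}
Theorem~\ref{thm:inst} will be deduced from the following statement.

\begin{Proposition}\label{prop:key}
For every $L\ge1$ there is $\delta=\delta(N,L)\in(0,1/25]$ with the following property. If $\Tm=\infty$ and
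\[
\sup_{t\ge0}\|v(t)\|_\infty\le L,\qquad\sup_{t\ge0}\big|\{x:|v(x,t)|>\delta\}\big|<\infty,
\]
then $E[v_0]\ge0$.
\end{Proposition}

\subsection{A coercivity estimate}
In this subsection we fix a time at which $\|v\|_\infty\le L$. Then $|\varphi|\le L$ and $|\nabla\varphi|\le CL$. Constants depend only on $N$ and $L$. Set
\[
e_2(s)=e^s-1-s,\qquad e_3(s)=e_2(s)-\tfrac12s^2,\qquad\cG=\|\nabla\varphi\|_2^2+\|\varphi\|_4^4.
\]
The function $m=1-e^\mu$ satisfies
\begin{equation}\label{eq:m}
e^\varphi m=e_2(\varphi)+\Delta\varphi,\qquad\nabla m=-e^{-\varphi}u\nabla\mu.
\end{equation}
For $w\in L^2\cap L^\infty$ we define two linear functionals:
\[
\cA[w]=\sum_{i,j}\int(\partial_i\partial_j\Delta^{-1}w)\,S_{ij},\qquad\cB[w]=\int wm.
\]
The part $(\Delta\varphi+\frac12\varphi^2)I$ of $S$ contributes a local term to $\cA$. The rest of $S$ is quadratic in $\nabla\varphi$. The $L^5$ boundedness of the Riesz transforms therefore gives
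\begin{equation}\label{eq:A}
\Big|\cA[w]-\int w\big(\Delta\varphi+\tfrac12\varphi^2\big)\Big|\le C\|w\|_5\|\nabla\varphi\|_{5/2}^2\le C\|w\|_5\,\cG^{4/5}.
\end{equation}

\begin{Lemma}\label{lem:AB}
Let $w\in L^2\cap L^\infty$.
\begin{enumerate}
\item If $w\in H^1$, then $|\cA[w]|+|\cB[w]|\le C(\|w\|_{H^1}+\|w\|_\infty)(1+\cG)$.
\item If $w\in\dot H^{-1}$, then $|\cA[w]|\le\sqrt D\,\|\sqrt u\,\nabla\Delta^{-1}w\|_2$ and $|\cB[w]|\le C\sqrt D\,\|w\|_{\dot H^{-1}}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), the bound on $\cA$ follows from \eqref{eq:A} and one integration by parts. By \eqref{eq:m},
\[
\cB[w]=\int e^{-\varphi}\big(we_2(\varphi)-\nabla w\cdot\nabla\varphi+w|\nabla\varphi|^2\big),
\]
and $|e_2(\varphi)|\le C\varphi^2$. This gives the bound on $\cB$.

For (2), \eqref{eq:flow} shows that $\cA[w]=\int\nabla\Delta^{-1}w\cdot u\nabla\mu$, and \eqref{eq:m} shows that $\|\nabla m\|_2\le C\sqrt D$. Both bounds follow from the Cauchy--Schwarz inequality.
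\end{proof}

Let $\beta(s)=\max\{-\delta,\min\{s,\delta\}\}$ and $b=\varphi-\beta(\varphi)$. The next lemma replaces the homogeneity that is used in the concavity method.

\begin{Lemma}\label{lem:coer}
There are $\delta=\delta(N,L)\in(0,1/25]$ and $c_0=c_0(N,L)>0$ such that
\[
-3E[v]+c_0\cG\le\cA[\beta(\varphi)]+\cB[be^\varphi].
\]
\end{Lemma}

\begin{proof}
We abbreviate $\beta(\varphi)$ to $\beta$. By convex duality,
\[
(1+v)\log(1+v)-v\ge v\theta-e_2(\theta)\qquad\text{for every real }\theta.
\]
We take $\theta=\varphi-\frac12\beta^2$, for which $\nabla\theta\cdot\nabla\varphi\ge(1-\delta)|\nabla\varphi|^2$. Using $v=\varphi-\Delta\varphi$ and integrating by parts, we obtain
\begin{equation}\label{eq:c1}
E[v]\ge\big(\tfrac12-\delta\big)\|\nabla\varphi\|_2^2-\int\Big(e_3\big(\varphi-\tfrac12\beta^2\big)+\tfrac18\beta^4\Big).
\end{equation}
Since $\|\beta\|_5^5\le\delta\|\varphi\|_4^4$, \eqref{eq:A} and \eqref{eq:m} give
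\begin{align}
\cA[\beta]&\ge-\int_{\{|\varphi|<\delta\}}|\nabla\varphi|^2+\frac12\int\beta\varphi^2-C\delta^{1/5}\cG,\label{eq:c2}\\
\cB[be^\varphi]&=-\int_{\{|\varphi|\ge\delta\}}|\nabla\varphi|^2+\int(\varphi-\beta)e_2(\varphi).\label{eq:c3}
\end{align}
Adding \eqref{eq:c2}, \eqref{eq:c3} and three times \eqref{eq:c1}, we find
\begin{equation}\label{eq:c4}
\cA[\beta]+\cB[be^\varphi]+3E[v]\ge\big(\tfrac12-3\delta\big)\|\nabla\varphi\|_2^2+\int\Xi(\varphi)-C\delta^{1/5}\cG.
\end{equation}
Here, with $\Xi_0(s)=se_2(s)-3e_3(s)$,
\[
\Xi(s)=\Xi_0(s)-\beta(s)e_3(s)+3\Big(e_3(s)-e_3\big(s-\tfrac12\beta(s)^2\big)\Big)-\tfrac38\beta(s)^4.
\]

We claim that $\Xi(s)\ge cs^4$ on $[-L,L]$ for all small $\delta$, with $c>0$ independent of $\delta$. Put $\tau=\beta(s)/s\in(0,1]$. Taylor's formula gives, uniformly in $\delta$,
\[
\Xi(s)=s^4\Big(\frac1{24}-\frac\tau6+\frac34\tau^2-\frac38\tau^4\Big)+O(|s|^5).
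\]
The expression in parentheses is at least
\[
\frac1{24}-\frac\tau6+\frac38\tau^2\ge\frac1{24}-\frac1{54}>\frac1{50}.
\]
Hence $\Xi(s)\ge s^4/100$ for $|s|\le s_0$, where $s_0>0$ is an absolute constant.

On $\{s_0\le|s|\le L\}$ we have $|\Xi-\Xi_0|\le C\delta$. Moreover $\Xi_0>0$ on this set, because $\Xi_0(0)=\Xi_0'(0)=0$ and $\Xi_0''(s)=(s-1)e^s+1>0$ for $s\ne0$. This proves the claim. For small $\delta$, the last term in \eqref{eq:c4} is absorbed by the other two.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:key} and Theorem~\ref{thm:inst}}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $\delta$ from Lemma~\ref{lem:coer}, and suppose that $E[v_0]<0$. Put $J(t)=-E[v(t)]$, so that $J'=D$ and $J\ge J(0)>0$. Let $\Omega(t)=\{|v(t)|>\delta\}$. Constants may now depend on the solution, but not on $t$.

By \eqref{eq:flow}, $Z=\nabla\Delta^{-1}(v-v_0)$ belongs to $C^1([0,\infty);L^2)$, and $\partial_tZ$ is the orthogonal projection of $u\nabla\mu$ onto gradients. Thus $y=\|Z\|_2$ satisfies
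\begin{equation}\label{eq:y}
\tfrac12(y^2)'=\int Z\cdot u\nabla\mu\le\sqrt D\,\|\sqrt u\,Z\|_2.
\end{equation}
For $0<\kappa\le1$, let $\Pi_\kappa$ be the Fourier multiplier with symbol $\Phi(\xi/\kappa)$, where $\Phi\in C_c^\infty$ is real and even, and equals $1$ on the unit ball.

\smallskip\noindent\underline{\bf Step 1.} Since $|\varphi|\le\delta+LK*\mathbf 1_\Omega$, we have $\|b\|_1\le L|\Omega|$. Hence $w_1=K*v_0-b$ and $w_2=be^\varphi$ are bounded in $L^1\cap L^\infty$, uniformly in time. It follows that
\[
\|\Pi_\kappa w_i\|_{H^1}+\|\Pi_\kappa w_i\|_\infty\le C\kappa^{N/2},\qquad\|(1-\Pi_\kappa)w_i\|_{\dot H^{-1}}\le C\kappa^{-1}.
\]
We also have $\beta(\varphi)=K*(v-v_0)+w_1$. Lemmas~\ref{lem:AB} and \ref{lem:coer} therefore give
\[
3J+c_0\cG\le\sqrt D\,\|\sqrt u\,(K*Z)\|_2+C\kappa^{N/2}(1+\cG)+C\kappa^{-1}\sqrt D.
\]
Fixing $\kappa$ so that $C\kappa^{N/2}\le\min\{c_0,J(0)/10\}$, we obtain
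\begin{equation}\label{eq:J}
\tfrac{29}{10}J\le\sqrt D\,\big(\|\sqrt u\,(K*Z)\|_2+C\big).
\end{equation}

\noindent\underline{\bf Step 2.} Let $Y$ be either $Z$ or $K*Z$, so that $\|Y\|_2\le y$ and $\|Y\|_\infty\le\|Z\|_\infty$. A dyadic decomposition shows that the kernel of $\nabla\Delta^{-1}(1-\Pi_{\kappa'})$ has $L^1$ norm at most $C/\kappa'$. Since $v-v_0$ is bounded, for every $\kappa'\in(0,1]$ we have
\[
\|Z\|_\infty\le C(\kappa')^{N/2}y+C/\kappa'.
\]
Outside $\Omega$ we have $u\le1+\delta\le26/25$. Choosing $\kappa'$ small, we get
\begin{equation}\label{eq:mob}
\|\sqrt u\,Y\|_2\le\sqrt{1+\delta}\,y+\sqrt{(1+L)|\Omega|}\,\|Y\|_\infty\le\tfrac{21}{20}y+C.
\end{equation}

\noindent\underline{\bf Step 3.} Put $z=(y^2+R^2)^{1/2}$, where $R$ is a large constant. By \eqref{eq:y}, \eqref{eq:J} and \eqref{eq:mob},
\[
z'\le\tfrac{11}{10}\sqrt{J'},\qquad\tfrac{29}{10}J\le\tfrac{11}{10}z\sqrt{J'}.
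\]
Consequently,
\[
\frac{J'}J\ge\frac{29}{11}\frac{\sqrt{J'}}z\ge\frac73\cdot\frac{11}{10}\frac{\sqrt{J'}}z\ge\frac73\frac{z'}z.
\]
Integration gives $z\le CJ^{3/7}$, and therefore $J'\ge cJ^2z^{-2}\ge cJ^{8/7}$. No positive function satisfies this inequality on all of $[0,\infty)$. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inst}]
Set $\delta_*=\delta(N,1)$. If $\limsup_{t\nearrow\Tm}\|v(t)\|_\infty<\delta_*$, then $\Tm=\infty$ and $\|v(t)\|_\infty\le\delta_*$ for all $t$ larger than some $t_0$. Proposition~\ref{prop:key}, applied with initial datum $v(t_0)$, gives $E[v(t_0)]\ge0$. This contradicts $E[v(t_0)]\le E[v_0]<0$.

Suppose next that $\|v(t)\|_p\le\Lambda$ on $[0,\Tm)$, where $p>N/2$ and $1\le p<\infty$. We claim that $v$ is bounded. Otherwise there are times $t$, bounded away from zero, at which
\[
A\coloneqq\|v(t)\|_\infty=\sup_{s\le t}\|v(s)\|_\infty
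\]
is arbitrarily large. Since $2p>N$, we have $\nabla K\in L^{(2p)'}$. Hence $\|\nabla\varphi(s)\|_\infty\le C\|v(s)\|_{2p}\le C\sqrt{\Lambda A}$ for $s\le t$. Fix $\sigma>0$, and apply \eqref{eq:IE} on $[t-\sigma/A,t]$. For large $A$, \eqref{eq:LpLr} yields
\[
A\le C(A/\sigma)^{\frac N{2p}}\Lambda+C\sqrt{\sigma\Lambda}\,A.
\]
If $\sigma$ is small, this bounds $A$, and the claim follows.

Thus $\Tm=\infty$ and $\|v(t)\|_\infty\le L$ for some $L\ge1$. For $\delta=\delta(N,L)$, Chebyshev's inequality gives $|\{|v(t)|>\delta\}|\le(\Lambda/\delta)^p$. Proposition~\ref{prop:key} again contradicts $E[v_0]<0$.
\end{proof}

\subsection{Finite-time blow-up}

\begin{Proposition}\label{prop:blow}
Let $N\ge3$. There is $C_0=C_0(N)$ such that $\Tm\le1$ for every nonnegative admissible $v_0$ with
\[
E[v_0]<-C_0\int(1+|x|^2)v_0\dd x.
\]
\end{Proposition}

\begin{proof}
Suppose that $\Tm>1$. Put $\zeta=1+|x|^2$ and $A=\int\zeta v_0$. By \eqref{eq:flow},
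\begin{equation}\label{eq:vir}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\int\zeta v=-2\int\tr S&=-N\|\varphi\|_2^2-(N-2)\|\nabla\varphi\|_2^2\\
&\le-\int v\varphi\le2E[v]\le2E[v_0].
\end{aligned}
\end{equation}
In particular, $\int\zeta v\le A$. Kato's inequality, applied to \eqref{P}, shows that $v_-=\max\{-v,0\}$ satisfies
\[
\partial_tv_-\le\Delta v_--\nabla\cdot(v_-\nabla\varphi)+|\Delta\varphi|
\]
in distributions. We have $v_-\le1$, $|\nabla\zeta|\le\zeta$ and $\Delta\varphi=K*v-v$. Also, $K$ and $\nabla K$ have finite second moments. Hence $Y=\int\zeta v_-$ satisfies
\[
Y'\le C\int\zeta|v|=C\Big(\int\zeta v+2Y\Big)\le C(A+2Y),\qquad Y(0)=0.
\]
It follows that $Y(1)\le C_1A$ with $C_1=C_1(N)$. By \eqref{eq:vir},
\[
0\le\int\zeta|v(1)|\le A+2E[v_0]+2C_1A.
\]
This is impossible if $C_0=C_1+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(1) Here $N\ge2$ and $\|v_0\|_{N/2}\le\|v_0\|_p+\|v_0\|_q$. The assertion follows from Lemma~\ref{lem:embed} and Theorem~\ref{thm:stab}. For admissible data the solution is bounded, by \eqref{eq:decayp} with exponent $\infty$. It therefore coincides with the solution in Definition~\ref{def:stable}.

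(2) Choose $0\le\phi\in C_c^\infty$ with $\|\phi\|_3^3>3\|\nabla\phi\|_2^2$. A large multiple of any nonzero nonnegative test function has this property. Let $v_0(x)=\lambda^2\phi(\lambda x)$. We use the inequalities
\begin{gather*}
(1+s)\log(1+s)-s\le\frac{s^2}2-\frac{s^3}6+\frac{s^4}{12}\qquad(s\ge0),\\
\int v_0(v_0-K*v_0)\le\|\nabla v_0\|_2^2,
\end{gather*}
the second of which follows from Plancherel's theorem. They give
\[
E[v_0]\le\lambda^{6-N}\Big(\frac12\|\nabla\phi\|_2^2-\frac16\|\phi\|_3^3+\frac{\lambda^2}{12}\|\phi\|_4^4\Big)<0
\]
for small $\lambda$. On the other hand, $\|\nabla^jv_0\|_r=\lambda^{2+j-N/r}\|\nabla^j\phi\|_r\to0$ as $\lambda\searrow0$, for all $j\ge0$ and $r>N/2$. Theorem~\ref{thm:inst} yields the assertion.

(3) Here $N\ge3$. Fix $\gamma\in(2,N/q)$, and let $v_0(x)=\lambda^\gamma\phi(\lambda x)$ with $\lambda\to\infty$. Then $v_0\to0$ in $L^1\cap L^q$, and
\[
\int(1+|x|^2)v_0+\int\big((1+v_0)\log(1+v_0)-v_0\big)\le C\lambda^{\gamma-N}\log\lambda.
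\]
By Plancherel's theorem,
\[
\int v_0(K*v_0)=c\lambda^{2\gamma-N}\int\frac{|\hat\phi(\xi)|^2}{1+\lambda^2|\xi|^2}\dd\xi\ge c\lambda^{2\gamma-N-2}.
\]
Since $\gamma>2$, Proposition~\ref{prop:blow} applies for large $\lambda$.

The three cases cover all $1\le p\le q\le\infty$, and each of (2) and (3) rules out stability.
\end{proof}

\appendix
\section{Local theory}\label{sec:local}

The following facts are standard; see \cite{CKKW} for a more general local theory.

\begin{Proposition}\label{prop:local}
For $v_0\in L^\infty$, problem \eqref{P} has a unique maximal solution among those bounded on $\R^N\times(0,T)$ for every $T<\Tm$. It satisfies \eqref{eq:IE} and is smooth for $t>0$. If $\Tm<\infty$, then $\|v(t)\|_\infty\to\infty$ as $t\nearrow\Tm$. If $v_0$ is admissible, then $v\in C^1([0,\Tm);\mathcal S)$, and $1+v$ has a positive lower bound on each compact time interval.
\end{Proposition}

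\begin{proof}
By testing against solutions of the adjoint linear equations, we see that for bounded $v$ problem \eqref{P} is equivalent to \eqref{eq:IE}, and also to
\[
v(t)=e^{t\Delta}v_0-\int_0^t\nabla\cdot e^{(t-s)\Delta}\big((1+v)\nabla K*v\big)(s)\dd s.
\]
Since $\nabla K\in L^1$, the right-hand side is a contraction on a ball of $L^\infty(\R^N\times(0,T))$, for a time $T$ depending only on $\|v_0\|_\infty$. This gives existence, uniqueness and the blow-up criterion. Smoothness follows by the usual bootstrap in H\"older spaces, on which $\nabla K*{}$ is bounded.

Let $\|g\|_{n,k}=\sum_{j\le k}\|(1+|x|)^n\nabla^jg\|_\infty$. The exponential decay of $\nabla K$ and the Leibniz rule give
\[
\|(1+g)\nabla K*g\|_{n,k}\le C(1+\|g\|_\infty)\|g\|_{n,k}+C\|g\|_{n,k-1}^2,
\]
where the last term is absent for $k=0$. We apply the singular Gronwall inequality to the Picard iterates and argue by induction on $k$. This shows that all these norms stay finite on compact subintervals of $[0,\Tm)$. Regularity in time then follows from the equation.

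Finally, $u=1+v$ solves $\partial_tu=\Delta u-\nabla\varphi\cdot\nabla u-(\Delta\varphi)u$ with bounded coefficients, and $\inf u_0>0$. The maximum principle gives the lower bound.
\end{proof}

\end{document}
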